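\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{|\OPT|}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\EX}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\df}{def}

\title{A $1.573$-Competitive Algorithm for Minimum Spanning Trees\\ under Explorable Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the minimum spanning tree problem under explorable uncertainty, each edge weight lies in a known interval and is revealed by a query. The aim is to identify a minimum spanning tree with few queries. The optimal deterministic competitive ratio is $2$. For randomized algorithms there is a lower bound of $3/2$, and the best published upper bound for general graphs has been $1+1/\sqrt2\approx1.707$ since 2015. We give a polynomial-time randomized algorithm whose expected number of queries is at most $1.573$ times the optimum, on every graph and, more generally, on every matroid. This removes almost two thirds of the gap. The algorithm uses the fact that a query can prove an \emph{earlier} query to have been unavoidable. We show that searching for such proofs in random order wastes, in expectation, at most half a query per unavoidable element.
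\end{abstract}

\section{Introduction}

Explorable uncertainty, introduced by Kahan~\cite{Kahan}, asks how many uncertain input values must be measured before a problem can be solved exactly. For sorting~\cite{HL}, hypergraph orientation~\cite{Kahan,Bampis} and minimum spanning trees~\cite{EHKMR}, deterministic algorithms can come within a factor of $2$ of the optimum and no closer. Much of the recent work in the area is about getting below this factor. Bampis et al.~\cite{Bampis} do so with known distributions. Erlebach, de Lima, Megow and Schl\"oter use untrusted predictions, for spanning trees~\cite{EdLMS22} and for sorting and hypergraph orientation~\cite{EdLMS23}; their algorithms beat $2$ when the predictions are good and can retain the factor $2$ when they are bad. In this paper, we ask how far below $2$ one can get with randomization alone. The answer is also the best robustness that any algorithm with predictions can have.

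In the \emph{minimum spanning tree (MST) problem under uncertainty}, the input is a connected multigraph with edge set $E$. Each $e\in E$ has a weight $w_e$ that is either given or only known to lie in an open interval $I_e=(L_e,U_e)$. A \emph{query} of $e$ reveals $w_e$. A set of edges is \emph{feasible} if, once it has been queried, some spanning tree is minimum for all weights that remain possible. We work with the more general problem of finding a minimum-weight basis of a matroid on $E$, given by an independence oracle. Let $\OPT$ be a smallest feasible set for the true weights. A randomized algorithm is \emph{$\rho$-competitive} if it always queries a feasible set and, for all weights fixed in advance, makes at most $\rho\cdot\opt$ queries in expectation.

Erlebach et al.~\cite{EHKMR} proved the tight deterministic ratio of $2$, which extends to matroids~\cite{EHK}. No randomized algorithm is better than $3/2$-competitive~\cite{EH,MMS}. Megow, Mei{\ss}ner and Skutella~\cite{MMS} obtained the ratio $1+1/\sqrt2$, also for non-uniform query costs. They process the non-tree edges in order of their lower limits and apply water-filling to the resulting online bipartite vertex cover problem (cf.~\cite{WW}). The optimal ratio $3/2$ has since been reached for cactus graphs~\cite{MC} and for instances with at most two uncertain non-tree edges, or at most two uncertain tree edges, in each block~\cite{GN}. The latter paper also improves on $1+1/\sqrt2$ when two is replaced by any constant $k$, with a bound that tends to $1+1/\sqrt2$ as $k$ grows. It lists the gap for general graphs as open.

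\paragraph*{Main results}
Let $\xi\approx0.439$ be the positive solution of $(3+2\xi)\,\eu^{-\xi}=5/2$. We give a polynomial-time randomized algorithm for MST and matroid bases under uncertainty with competitive ratio
\[
\frac54+\frac{\eu^{-\xi}}2<1.573
\]
(Theorem~\ref{thm:main}). A simpler variant makes at most $\frac32\opt+\frac14 m$ queries in expectation, where $m$ is the number of \emph{mandatory} elements, those contained in every feasible set (Corollary~\ref{cor:simple}).

The analyses in~\cite{MMS,GN} allow for the possibility that the algorithm learns only at the very end which elements are mandatory. Our starting point is that an element is mandatory because of a single other element, whose weight falls into its interval. If the candidates are queried in random order, that weight is found halfway through on average, and the budget reserved for the mandatory element can be used again. Our main lemma (Lemma~\ref{lem:random}) turns this into a sharp bound for arbitrary bipartite graphs, in which the searches for different elements overlap.

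The algorithm also tosses a coin to decide whether it works on the matroid or on its dual. Running the method of~\cite{MMS} on the dual has been used before~\cite{GN}. To average over the two runs, we need them to see the same graph of witness pairs, although they uncover it in different orders and although it depends on the hidden weights. We construct such a graph in Section~\ref{sec:graph}.

We do not reach $3/2$, and our result concerns the number of queries, as in~\cite{EHKMR,EdLMS22,EdLMS23}. It does not cover non-uniform query costs.

\section{Preliminaries and the witness graph}

We use the following standard facts about matroids~\cite{Oxley}. A circuit and a cocircuit never have exactly one element in common. For a basis $T$ and $f\notin T$, let $C(T,f)$ be the fundamental circuit of $f$. The fundamental cocircuit of $e\in T$ consists of $e$ and all $f\notin T$ with $e\in C(T,f)$; its complement is $\spn(T-e)$.

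The \emph{greedy basis} of a linear order on $E$ consists of the elements not spanned by their predecessors. It contains the first element of every cocircuit and avoids the last element of every circuit. Each initial segment of the order is spanned by the basis elements in it, so an element outside the greedy basis is last in its fundamental circuit. The greedy basis does not change if members are moved forward or non-members are moved backward. Its complement is the greedy basis of the dual matroid for the reversed order.

\subsection{Preliminaries}

A \emph{witness pair}~\cite{Bruce} is a pair of elements of which every feasible set contains at least one. A \emph{state} records which weights are \emph{known}, because they were given or have been queried. The other elements are \emph{unknown}. The symbols $L_e,U_e$ always refer to the original interval of $e$.

This subsection restates the preprocessing of~\cite{MMS}; see also~\cite{EdLMS22,GN}. We include proofs because we need to control ties.

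\begin{lemma}\label{lem:mandatory}
An element $e$ whose weight is not given is mandatory if
\[
e\notin\spn\{g\ne e: w_g\le L_e\}\qquad\text{and}\qquad e\in\spn\{g\ne e: w_g<U_e\}.
\]
\end{lemma}

\begin{proof}
Keep all other weights fixed. If $w_e$ is close enough to $L_e$, then $e$ is in every minimum basis. If it is close enough to $U_e$, then $e$ is in none.
\end{proof}

Number the elements and compare triples lexicographically. The \emph{true order} sorts $E$ by $(w_e,0,e)$, and $B$ denotes its greedy basis. The \emph{lower order} of a state uses the key $(L_e,1,e)$ for each unknown element, and the \emph{upper order} uses $(U_e,-1,e)$. Known elements have their true key in both. Let $T_L$ and $T_U$ be the greedy bases of these two orders. A state is \emph{reduced} if $T_L=T_U$, and we call this set the \emph{basis} of the state. In a reduced state with basis $T$, two unknown elements $f\notin T$ and $e\in C(T,f)-f$ are in \emph{conflict} if $U_e>L_f$.

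\begin{lemma}\label{lem:reduced}
\begin{enumerate}
\item[(a)] In any state, all elements of $T_L\setminus T_U$ are unknown and mandatory. An unknown element $f\in\spn\{g\ne f:w_g\le L_f\}$ is not in $T_L$.
\item[(b)] A known element is in the basis of a reduced state if and only if it is in $B$. An element that stays unknown between two reduced states is in both bases or in neither.
\item[(c)] In a reduced state with basis $T$, let $f\notin T$ and $e\in C(T,f)-f$. If only $e$ is known, then $w_e\le L_f$. If only $f$ is known, then $U_e\le w_f$. If both are known, then $w_e\le w_f$, and if neither is, then $L_e\le L_f$. In particular, if there is no conflict, then $T$ is minimum for all weights that remain possible.
\item[(d)] An element $f\notin T$ that is in no conflict is in no conflict in any later reduced state.
\end{enumerate}
\end{lemma}

\begin{proof}
For a known element $g$, every predecessor in the upper order is one in the true order, and every predecessor in the true order is one in the lower order. Thus $g\in T_L$ implies $g\in B$, which implies $g\in T_U$. For an unknown element $e$, every element of weight at most $L_e$ precedes $e$ in the lower order, and every predecessor of $e$ in the upper order has weight less than $U_e$. With Lemma~\ref{lem:mandatory}, this gives~(a) and the first part of~(b).

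A query moves the queried element backward in the lower order and forward in the upper order. Hence an element that stays unknown cannot leave $T_L$ or enter $T_U$, which completes~(b). Part~(c) holds because $e$ precedes $f$ in both orders.

For~(d), we may assume that $f$ is unknown. Let $X$ consist of the known elements of weight at most $L_f$ and the unknown elements with upper limit at most $L_f$. By~(c), $X$ spans $f$. The set $X$ only grows and is always an initial segment of the upper order. So it contains $C(T',f)-f$ for the basis $T'$ of every later reduced state.
\end{proof}

To \emph{reduce} a state means to query elements of $T_L\setminus T_U$ until $T_L=T_U$. By Lemma~\ref{lem:reduced}(a), only mandatory elements are queried. We reduce the input once and call the resulting basis $T_0$. All states considered from now on arise from this one by further queries.

Let $R$ be the set of elements of $T_0$ that are unknown at this point, listed by non-increasing upper limit. Let $F$ be the set of unknown elements outside $T_0$, listed by non-decreasing lower limit. Both lists are fixed once and for all. By Lemma~\ref{lem:reduced}(b), the basis of every later reduced state contains the unknown elements of $R$ and avoids the unknown elements of $F$.

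The \emph{dual instance} consists of the dual matroid with all weights and intervals negated and the numbering reversed. It has the same feasible sets. Its lower and upper orders are the reversed upper and lower orders of the original, so the set $T_L\setminus T_U$, the reduced states and the conflicts are the same. Bases are complemented, and the lists $R$ and $F$ exchange their roles.

\subsection{One witness graph for a matroid and its dual}\label{sec:graph}

Conflicts can appear and disappear when the basis changes, and two elements in conflict need not be a witness pair; see~\cite{EdLMS22}. We therefore work with a graph that depends only on the instance and its true weights.

For $e\in R$, let $Y_e$ consist of $e$ and the elements after it in the list $R$. For $f\in F$, let $Z_f$ consist of $f$ and the elements after it in the list $F$. Then
\begin{equation}\label{eq:YZ}
w_g<U_e\quad(g\in Y_e),\qquad w_g>L_f\quad(g\in Z_f).
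\end{equation}
For $Y\subseteq R$ and $Z\subseteq F$, the \emph{$(Y,Z)$-order} is the true order with $Y$ moved to the front and $Z$ moved to the end. Let $T(Y,Z)$ be its greedy basis. As $Y\subseteq T_0\subseteq E\setminus Z$, this basis contains $Y$ and avoids $Z$.

\begin{definition}
The \emph{witness graph} $G$ is the bipartite graph on $R\cup F$ in which $e\in R$ and $f\in F$ are adjacent if $U_e>L_f$ and $e\in C(T(Y_e,Z_f),f)$. We write $N(\cdot)$ for neighborhoods in $G$.

For $f\in F$, let $C_f=C(T(\emptyset,Z_f),f)$. An element $g\in C_f-f$ \emph{exposes} $f$ if $w_g>L_f$.
\end{definition}

In the dual instance, the order that belongs to the pair $e,f$ is the reverse of the $(Y_e,Z_f)$-order. Its greedy basis is the complement of $T(Y_e,Z_f)$, and fundamental circuits become fundamental cocircuits. Hence \emph{the dual instance has the same witness graph}.

Call a reduced state \emph{ready for $f\in F$} if $f$ is unknown and no element before $f$ in the list $F$ is in a conflict. The next lemma shows that such a state tells us all we need to know about $f$.

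\begin{lemma}\label{lem:ready}
Consider a state that is ready for $f$, and let $T$ be its basis.
\begin{enumerate}
\item[(a)] $N(f)$ can be computed in polynomial time from the known weights.
\item[(b)] $C(T,f)=C_f$.
\item[(c)] An unknown element $e\in R$ is in conflict with $f$ if and only if $e\in N(f)$.
\item[(d)] If $g$ exposes $f$, then $g$ is unknown, $g\in N(f)$, and $f$ is mandatory.
\end{enumerate}
\end{lemma}

\begin{proof}
For an unknown $g\in R$, let $D_g$ be its fundamental cocircuit with respect to $T$. An element in conflict with $g$ lies in $Z_f$, since the state is ready. Together with Lemma~\ref{lem:reduced}(c), this gives
\begin{equation}\label{eq:cut}
h\in Z_f\quad\text{or}\quad w_h\ge U_g\qquad\text{for all }h\in D_g-g.
\end{equation}

Let $Y=\emptyset$ or $Y=Y_e$ for some $e\in R$. We claim that
\begin{equation}\label{eq:sides}
T(Y,Z_f)\text{ contains all unknown elements of $R$ and no unknown element of $F$.}
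\end{equation}
Let $g\in R\setminus Y$ be unknown. It precedes $Y$ in the list $R$, so all elements of $Y$ have weight less than $U_g$. By~\eqref{eq:cut}, $g$ is the first element of $D_g$ in the $(Y,Z_f)$-order, and so it is in the greedy basis. Now let $h\in F\setminus Z_f$ be unknown. It is in no conflict, so all elements of $C(T,h)-h$ have weight at most $L_h\le L_f$. By~\eqref{eq:YZ}, none of them is in $Z_f$. Thus $h$ is the last element of this circuit in the $(Y,Z_f)$-order and is not in the greedy basis. This proves~\eqref{eq:sides}.

(a) By~\eqref{eq:sides}, the basis $T(Y_e,Z_f)$ is unchanged if we move the unknown elements of $R$ to the very front and those of $F$ to the very end. The relative order of all other elements is known.

(b) The unknown elements of $C(T,f)-f$ lie in $T(\emptyset,Z_f)$ by~\eqref{eq:sides}. A known element $g\in C(T,f)-f$ lies in $B$ and has weight at most $L_f$, so $g\notin Z_f$. Moving $Z_f$ to the end gives $g$ no new predecessors, so $g\in T(\emptyset,Z_f)$. Hence $C(T,f)$ is the fundamental circuit of $f$ with respect to $T(\emptyset,Z_f)$.

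(c) We may assume $U_e>L_f$, as both statements fail otherwise. Put $T'=T(Y_e,Z_f)$. We show that
\begin{equation}\label{eq:span}
C(T,f)\setminus\{e,f\}\subseteq\spn(T'-e).
\end{equation}
Let $g$ belong to the left-hand side but not to $T'$. By~\eqref{eq:sides}, $g$ is known, so $w_g\le L_f$ and $g\notin Y_e\cup Z_f$. Since $g$ is last in $C(T',g)$ in the $(Y_e,Z_f)$-order, each element of this circuit lies in $Y_e$ or has weight at most $L_f$. In both cases it is outside $Z_f$ and has weight less than $U_e$. By~\eqref{eq:cut}, the circuit $C(T',g)$ meets the cocircuit $D_e$ at most in $e$, and therefore not at all. So $g\in\spn(T'-e)$, which proves~\eqref{eq:span}.

If $e\notin C(T,f)$, then~\eqref{eq:span} gives $f\in\spn(T'-e)$, that is, $e\notin N(f)$. If $e\in C(T,f)$, then $f\in\spn(T'-e)$ would imply $e\in\spn(T'-e)$, which is impossible. So in this case $e\in N(f)$.

(d) By~(b), we have $g\in C(T,f)-f$ and $w_g>L_f$. Lemma~\ref{lem:reduced}(c) shows that $g$ is unknown. It is thus in conflict with $f$, and $g\in N(f)$ by~(c). By~\eqref{eq:YZ} and~\eqref{eq:cut}, all elements of $D_g$ have weight greater than $L_f$. As $f\in D_g$, the elements of weight at most $L_f$ do not span $f$. As $f\notin T_U$, the other elements of weight less than $U_f$ do span $f$. Lemma~\ref{lem:mandatory} applies.
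\end{proof}

\begin{lemma}\label{lem:witness}
Every edge of $G$ is a witness pair.
\end{lemma}

\begin{proof}
Suppose that a feasible set $X$ avoids both ends $e\in R$ and $f\in F$ of an edge. Then neither is mandatory. Query all elements before $f$ in the list $F$, and reduce. The resulting state is ready for $f$, and $e$ is unknown in it. By Lemma~\ref{lem:ready}(c), $e$ is in conflict with $f$.

Now change $w_e$ to a value in $(L_f,U_e)\subseteq I_e$. The set $X$ is still feasible, and the same state is reached. For the new weights, $e$ exposes $f$ by Lemma~\ref{lem:ready}(b). So $f$ is mandatory by Lemma~\ref{lem:ready}(d), a contradiction.
\end{proof}

\section{Minimum spanning trees and matroid bases}

The function $(3+2x)\,\eu^{-x}$ is decreasing for $x\ge0$. It is larger than $5/2$ at $0.438$ and smaller at $0.44$, so $0.438<\xi<0.44$.

\begin{theorem}\label{thm:main}
There is a polynomial-time randomized algorithm for finding a minimum-weight matroid basis under uncertainty, and in particular an MST, with competitive ratio $\frac54+\frac12\eu^{-\xi}<1.573$.
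\end{theorem}

\subsection{A randomized algorithm with reusable slots}

\subsubsection*{Overview of the algorithmic ideas}

Following~\cite{MMS}, we sweep through the list $F$ and remove the conflicts of each $f$ by querying either $f$ or elements of $R$. Every $e\in R$ has a number $\kappa_e\ge1$ of \emph{slots}. We query $f$ as long as the elements of $F$ queried in this way can be placed in distinct slots of their neighbors. If such an element is not in $\OPT$, then all its neighbors are, so the slots bound the number of wasted queries in $F$.

If there is no room for $f$, some set of elements of $F$ has too few slots in its neighborhood. We then query this neighborhood in random order. Whenever an answer exposes an element that occupies a slot, that element is mandatory and its query was not wasted. We free its slot, which may make room for $f$.

To see the gain, suppose that $G$ is complete, $|R|=a$, $|F|=a+1$ and $\OPT=F$, and that each element has one slot. The sweep on the dual instance wastes at most $a$ queries on $R$. If no element of $F$ is mandatory, that sweep does not query $F$ at all, which compensates for the waste. The hard case is that all of $F$ is mandatory. The primal sweep runs out of slots, and querying all of $R$ would bring the average ratio close to $2$. But some element of $R$ exposes an element of $F$, and the random order finds one after at most $(a+1)/2$ queries in expectation.

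To make this loss less likely, we hand out a random number of extra slots. They let the primal sweep absorb a small surplus in $F$, while a large surplus makes $\OPT$ large. The price is more waste in $F$ when $\OPT$ lies in $R$. As in randomized ski rental~\cite{KMMO}, an exponential density balances the two effects.

\subsubsection*{Precise algorithm and formal analysis}

Write $\kappa(V)=\sum_{e\in V}\kappa_e$. A set $J\subseteq F$ is \emph{assignable} if its elements can be mapped to neighbors in $G$ such that each $e\in R$ is used at most $\kappa_e$ times. An inclusion-minimal set that is not assignable is \emph{blocking}. By Hall's theorem, a blocking set $K$ satisfies $|K|>\kappa(N(K))$. If $\emptyset\ne V\subseteq N(K)$, then $K\setminus N(V)$ is a proper subset of $K$ and can be assigned to $N(K)\setminus V$. Subtracting gives
\begin{equation}\label{eq:block}
|K\cap N(V)|>\kappa(V)\qquad\text{for all }\emptyset\ne V\subseteq N(K).
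\end{equation}

Let $x$ be a random variable that equals $0$ with probability $p_0=2\eu^{-\xi}-1$ and otherwise lies in $(0,\xi]$, where it has density $2\eu^{-x}$. The total mass is $p_0+2(1-\eu^{-\xi})=1$. By the choice of $\xi$,
\[
\EX[x]=2-2(1+\xi)\,\eu^{-\xi}=\eu^{-\xi}-\tfrac12=\tfrac12p_0 .
\]
Algorithm~\ref{alg} gives each element $1+\mathrm{Poisson}(x)$ slots. The expected number of slots is therefore
\begin{equation}\label{eq:mu}
\mu:=1+\EX[x]=1+\tfrac12p_0=\tfrac12+\eu^{-\xi}.
\end{equation}

\begin{algorithm}[tb]
\KwIn{Matroid on $E$ with a given weight or an open interval for each element}
reduce, and compute the lists $R$ and $F$\;
with probability $1/2$, pass to the dual instance\label{l:coin}\;
draw $x$; then, independently for all $e\in R$, draw $\kappa_e\sim1+\mathrm{Poisson}(x)$ and a uniform $\tau_e\in[0,1]$\;
$J\gets\emptyset$\;
\ForEach{$f\in F$ in list order}{
  \While{$f$ is in a conflict}{
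    compute and store $N(f)$ and $C_f$\label{l:store}\;
    remove from $J$ every element that is exposed by a known element\label{l:free}\;
    \eIf{$J+f$ is assignable}{
      query $f$ and add it to $J$\label{l:direct}\;
    }{
      find a blocking set $K\subseteq J+f$\label{l:block}\;
      query the unknown element $e\in N(K)$ with smallest $\tau_e$\label{l:search}\;
    }
    reduce\;
  }
}
\Return the current basis, complemented if Line~\ref{l:coin} chose the dual\;
\caption{Randomized algorithm for a minimum-weight basis under uncertainty}
\label{alg}
\end{algorithm}

We call the queries in Line~\ref{l:direct} \emph{direct} and those in Line~\ref{l:search} \emph{search queries}. All other queries are made while reducing and are mandatory. As in the Ranking algorithm~\cite{KVV}, the random order $\tau$ is drawn once for the whole run.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg} runs in polynomial time and queries a feasible set.
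\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduced}(d), elements of $F$ that have been processed stay free of conflicts. Hence each iteration of the while-loop starts in a state that is ready for $f$, and Line~\ref{l:store} can be carried out by Lemma~\ref{lem:ready}(a) and~(b). The set $J$ is always assignable, so the set $K$ in Line~\ref{l:block} contains $f$. As $f$ is in a conflict, $N(K)$ contains an unknown element by Lemma~\ref{lem:ready}(c). Each iteration thus queries a new element. Testing assignability is a bipartite matching problem, and a blocking set is found by deleting elements one at a time. At the end there is no conflict, and Lemma~\ref{lem:reduced}(c) applies.
\end{proof}

Fix the true weights. We speak of \emph{primal} and \emph{dual runs} according to the outcome of Line~\ref{l:coin}, and from now on $R$ and $F$ always refer to the original instance. In a dual run, the direct queries are in $R$, while the slots and the search queries are in $F$.

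Call $f\in F$ \emph{crowded} if it belongs to the set $K$ of Line~\ref{l:block} in some primal run, for some outcome of the random choices. This property is not random. For a crowded $f$, some state is ready for $f$, so Lemma~\ref{lem:ready}(d) applies to it. The following argument is the one behind the Dulmage--Mendelsohn decomposition~\cite{DM}, and it relies on both runs using the same graph.

\begin{lemma}\label{lem:crowded}
If $f$ is crowded and no element exposes $f$, then no dual run queries $f$.
\end{lemma}

\begin{proof}
The set $C_f-f$ spans $f$ and has only weights at most $L_f$. By Lemma~\ref{lem:reduced}(a), $f$ is never queried while reducing.

Suppose that $f$ is a search query of a dual run. Then $f\in N(K')$ for a blocking set $K'\subseteq R$ of that run. Let $K\ni f$ be a blocking set of a primal run, and put $V=K'\cap N(K)$ and $V'=K\cap N(K')$. Both sets are non-empty, since $f$ has a neighbor in $K'$. All slot numbers are at least one, so~\eqref{eq:block} gives $|V'|\ge|K\cap N(V)|>|V|$. The same inequality for $K'$ gives $|V|>|V'|$, a contradiction.
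\end{proof}

To bound the search queries, we need some notation. Let $H$ be any bipartite graph with sides $S$ and $Q$, with integers $\kappa_e\ge1$ for $e\in S$. The function $h(X)=|X|-\kappa(N_H(X))$ on subsets of $Q$ is supermodular. For $X\subseteq Q$, its maximizers among the subsets of $X$ are therefore closed under intersection. Let $K^*(X)$ be the smallest one, and put
\[
\df(X)=\max_{X'\subseteq X}h(X'),\qquad W(X)=N_H(K^*(X)).
\]
We call $\df(X)$ the \emph{deficiency} of $X$ and the vertices in $W(X)$ \emph{overloaded}. A vertex $e$ is overloaded exactly if it is adjacent to every maximizer. Consequently,
\begin{equation}\label{eq:slot}
\text{increasing $\kappa_e$ by one lowers $\df(X)$ by one if $e\in W(X)$, and leaves it unchanged otherwise.}
\end{equation}

The next lemma is the core of the analysis. We prove it in Section~\ref{sec:random}.

\begin{lemma}\label{lem:random}
Let $H$ and $\kappa$ be as above. Let $R\supseteq S$ be a finite set, $Q'\subseteq Q$, and $g\colon Q'\to R$ any map. Let $\tau_e$, $e\in R$, be independent and uniform in $[0,1]$, and put
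\[
Q_t=Q\setminus\{f\in Q':\tau_{g(f)}<t\}.
\]
Then
\[
\EX\bigl|\{e\in S: e\in W(Q_{\tau_e})\}\bigr|\le\tfrac12\bigl(|W(Q)|+\df(Q)+|Q\setminus Q'|\bigr).
\]
\end{lemma}

We apply the lemma to the following objects, none of which is random. Let $S=R\setminus\OPT$. By Lemma~\ref{lem:witness}, $N(S)\subseteq\OPT\cap F$. Let $Q$ be the set of crowded elements in $N(S)$, and let $H$ be the subgraph of $G$ induced by $S\cup Q$. Let $Q'$ consist of those $f\in Q$ that are exposed by some element, and fix such an element $g(f)$. By Lemma~\ref{lem:ready}(d), $g(f)\in N(f)\subseteq R$. Finally, put $c=|Q\setminus Q'|$.

\begin{lemma}\label{lem:search}
If $e\in S$ is a search query of a primal run, then $e\in W(Q_{\tau_e})$ with respect to the slot numbers of that run.
\end{lemma}

\begin{proof}
Let $K$ be the blocking set for which $e$ is queried, and let $f'\in K\cap Q'$. At that moment $g(f')$ is unknown. For $f'\in J$ this is due to Line~\ref{l:free}, and for the current element $f$ it is Lemma~\ref{lem:ready}(d). Since $g(f')\in N(K)$, the choice of $e$ gives $\tau_{g(f')}\ge\tau_e$. All elements of $K$ are crowded, so $K\cap N(S)\subseteq Q_{\tau_e}$.

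Let $K^*=K^*(Q_{\tau_e})$ and suppose that $e\notin N_H(K^*)$. Then $V=(N(K)\cap S)\setminus N_H(K^*)$ is non-empty. The set $K\cap N(V)$ lies in $Q_{\tau_e}$ and is disjoint from $K^*$. Adding it to $K^*$ enlarges $N_H(K^*)$ only by $V$. By~\eqref{eq:block}, this strictly increases $h$, contradicting the choice of $K^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Feasibility and running time are given by Lemma~\ref{lem:correct}. Let $\ALG_1$ and $\ALG_2$ be the random query sets of a primal and of a dual run. Let $K_0=K^*(Q)$ and $W_0=W(Q)$, both taken with one slot per vertex.

\paragraph{Queries to $S$ in a primal run.}
No element of $S$ is mandatory, so these are search queries. For fixed $x$, let $\delta(x)=\EX[\df(Q)]$ and $\omega(x)=\EX|W(Q)|$, where the $\kappa_e$ are independent and distributed as $1+\mathrm{Poisson}(x)$. By Lemmas~\ref{lem:random} and~\ref{lem:search},
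\begin{equation}\label{eq:fixedx}
\EX\bigl[\,|\ALG_1\cap S|\bigm|x\,\bigr]\le\tfrac12\bigl(\omega(x)+\delta(x)+c\bigr).
\end{equation}
For a bounded function $\psi$ and $P\sim\mathrm{Poisson}(x)$, we have $\frac{d}{dx}\EX[\psi(P)]=\EX[\psi(P+1)-\psi(P)]$. Applying this to each coordinate $\kappa_e$ and using~\eqref{eq:slot}, we get $\delta'(x)=-\omega(x)$. Hence
\[
\int_0^\xi\tfrac12\bigl(\omega(x)+\delta(x)\bigr)\,2\eu^{-x}\,dx
=\Bigl[-\eu^{-x}\delta(x)\Bigr]_0^\xi\le\delta(0).
\]
Moreover, $\omega(0)=|W_0|$ and $\delta(0)=|K_0|-|W_0|$. Averaging~\eqref{eq:fixedx} over $x$ and using~\eqref{eq:mu} gives
\begin{equation}\label{eq:primal}
\EX|\ALG_1\cap S|\le\tfrac12p_0|K_0|+|K_0|-|W_0|+\tfrac12c=\mu|K_0|-|W_0|+\tfrac12c .
\end{equation}

\paragraph{Queries to $S$ in a dual run.}
These are direct queries. Line~\ref{l:free} removes only mandatory elements, by Lemma~\ref{lem:ready}(d) for the dual instance. So $\ALG_2\cap S$ is contained in the final set $J$ and can be assigned to slots of $N(S)$. The elements of $S\setminus W_0$ have no neighbor in $K_0$ and thus use slots of $N(S)\setminus K_0$. Each element has $\mu$ slots in expectation, and $K_0\subseteq N(S)\subseteq\OPT\cap F$. Therefore
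\begin{equation}\label{eq:dual}
\EX|\ALG_2\cap S|\le|W_0|+\mu\bigl(|\OPT\cap F|-|K_0|\bigr).
\end{equation}

\paragraph{Summing up.}
By Lemma~\ref{lem:crowded}, the $c$ elements of $Q\setminus Q'$ lie in $(\OPT\cap F)\setminus\ALG_2$. Adding~\eqref{eq:primal} and~\eqref{eq:dual}, we obtain
\begin{equation}\label{eq:side}
\EX\Bigl[\,|\ALG_1\cap S|+|\ALG_2\cap S|-|(\OPT\cap F)\setminus\ALG_2|\,\Bigr]\le\mu\,|\OPT\cap F|.
\end{equation}
The same argument for the dual instance, with $S'=F\setminus\OPT$, gives
\[
\EX\Bigl[\,|\ALG_1\cap S'|+|\ALG_2\cap S'|-|(\OPT\cap R)\setminus\ALG_1|\,\Bigr]\le\mu\,|\OPT\cap R|.
\]
The queries of the initial reduction lie in $\OPT$, so
\[
|\ALG_i|=\opt+|\ALG_i\cap S|+|\ALG_i\cap S'|-|\OPT\setminus\ALG_i|\qquad(i=1,2).
\]
It follows that $\EX|\ALG_1|+\EX|\ALG_2|\le(2+\mu)\opt$. The competitive ratio is thus at most $1+\mu/2=\frac54+\frac12\eu^{-\xi}$.
\end{proof}

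Without extra slots, the excess over $3/2$ is governed by the mandatory elements.

\begin{coro}\label{cor:simple}
With $x$ fixed to $0$, Algorithm~\ref{alg} makes at most $\frac32\opt+\frac14m$ queries in expectation, where $m$ is the number of mandatory elements.
\end{coro}

\begin{proof}
Now~\eqref{eq:fixedx} gives $\EX|\ALG_1\cap S|\le\frac12(|K_0|+c)\le\frac12|Q'|+c$, and the argument for~\eqref{eq:dual} gives $|\ALG_2\cap S|\le|\OPT\cap F|$. So the left-hand side of~\eqref{eq:side} is at most $|\OPT\cap F|+\frac12|Q'|$. The set $Q'$ consists of mandatory elements of $F$. Adding the dual bound yields $\EX|\ALG_1|+\EX|\ALG_2|\le3\opt+\frac12m$.
\end{proof}

The analysis of Algorithm~\ref{alg} is tight. Take parallel edges $e,f_1,\dots,f_k$ with $I_e=(0,2)$ and $I_{f_i}=(1,3)$, and let $w_e=1/2$ and $w_{f_i}=5/2$. Then $\opt=1$, and a dual run queries only $e$. A primal run makes $\kappa_e+1$ queries whenever $\kappa_e<k$. The expected number of queries tends to $1+\mu/2$ as $k\to\infty$.

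\subsection{Overloaded vertices in random order}\label{sec:random}

It remains to prove Lemma~\ref{lem:random}. Think of $t$ as time. At time $\tau_e$, the vertex $e$ is counted if it is overloaded, and then the set $g^{-1}(e)$ is deleted from $Q$. If these deletions had no effect on $e$ itself, the expected count would be the time average of $|W(Q_t)|$. A vertex can, however, end its own overload. We show that the deficiency pays for this.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
We prove the two inequalities
\begin{align}
\EX\bigl|\{e\in S: e\in W(Q_{\tau_e})\}\bigr|&\le\int_0^1\EX\bigl[\,|W(Q_t)|+\df(Q_t)\,\bigr]\,dt,\label{eq:one}\\
\EX\bigl[\,|W(Q_t)|+\df(Q_t)\,\bigr]&\le(1-t)\bigl(|W(Q)|+\df(Q)\bigr)+t\,|Q\setminus Q'|.\label{eq:two}
\end{align}
The lemma follows by integrating~\eqref{eq:two}. We may assume that the times $\tau_e$ are distinct.

\paragraph{Proof of~\eqref{eq:one}.}
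Call $e\in S$ \emph{critical} if $e\in W(Q_{\tau_e})$ but $e\notin W(Q_{\tau_e}\setminus g^{-1}(e))$. In this case the deficiency drops by at least one at time $\tau_e$. Otherwise, every maximizer for the smaller set would be one for $Q_{\tau_e}$, and so would be adjacent to $e$. As $\df(Q_t)$ is non-negative and non-increasing in $t$, at most $\df(Q_t)$ critical vertices have $\tau_e\ge t$. Integrating gives
\begin{equation}\label{eq:critical}
\sum_{e\text{ critical}}\tau_e\le\int_0^1\df(Q_t)\,dt .
\end{equation}

Now fix $e\in S$ and condition on all times other than $\tau_e$. For each $t$, the set $Q_t$ takes one value $Q_t^+$ if $\tau_e\ge t$, and the value $Q_t^-=Q_t^+\setminus g^{-1}(e)$ if $\tau_e<t$. Let $u^\pm(t)$ be the indicator of $e\in W(Q_t^\pm)$. Then
\[
\Pr[e\in W(Q_{\tau_e})]=\int_0^1u^+(t)\,dt,\qquad
\Pr[e\in W(Q_t)]=(1-t)\,u^+(t)+t\,u^-(t).
\]
Consequently,
\[
\Pr[e\in W(Q_{\tau_e})]-\int_0^1\Pr[e\in W(Q_t)]\,dt
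=\int_0^1t\,\bigl(u^+(t)-u^-(t)\bigr)\,dt
\le\EX\bigl[\tau_e\cdot\mathbf 1\{e\text{ is critical}\}\bigr].
\]
Removing the conditioning, summing over $e\in S$ and applying~\eqref{eq:critical} proves~\eqref{eq:one}.

\paragraph{Proof of~\eqref{eq:two}.}
Let $K=K^*(Q)$ and $K_t=K^*(Q_t)$. By supermodularity,
\[
h(K_t\cap K)\ge h(K_t)+h(K)-h(K_t\cup K)\ge h(K_t),
\]
so $K_t\subseteq K$ by the minimality of $K_t$.

Every $V\subseteq W(Q)$ has at least $\kappa(V)$ neighbors in $K$, since removing these neighbors from $K$ would otherwise increase $h$. By Hall's theorem, we can therefore give each $e\in W(Q)$ a set of $\kappa_e-1$ neighbors in $K$ such that these sets are pairwise disjoint. Let $A$ be the set of elements of $K$ that are not given to any vertex. This set does not depend on $\tau$, and
\[
|A|=|K|-\kappa(W(Q))+|W(Q)|=\df(Q)+|W(Q)| .
\]
Each element of $K_t\setminus A$ was given to one of its neighbors, which lies in $W(Q_t)$. Hence $|K_t\setminus A|\le\kappa(W(Q_t))-|W(Q_t)|$, and
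\[
|W(Q_t)|+\df(Q_t)=|W(Q_t)|+|K_t|-\kappa(W(Q_t))\le|K_t\cap A|\le|Q_t\cap A| .
\]
An element of $Q'$ lies in $Q_t$ with probability $1-t$. So $\EX|Q_t\cap A|\le(1-t)|A|+t\,|Q\setminus Q'|$, which is~\eqref{eq:two}.
\end{proof}

The lemma holds with equality if $H$ is complete, $|Q|=|S|+1$, all $\kappa_e$ equal one, and $g$ maps all of $Q$ to a single vertex of $S$.

\section{Final remarks}

The optimal randomized ratio for the number of queries in the MST problem lies between $1.5$ and $1.573$. Determining it remains open. Our algorithm does not inspect the cycles of elements that it has not reached yet, and the tight example above is easy for an algorithm that does. Combining reusable slots with lookahead as in~\cite{GN} is therefore a natural next step. For non-uniform query costs, the obstacle is inequality~\eqref{eq:critical}, which uses that a critical query costs no more than the resulting drop in deficiency. Finally, it would be interesting to know which consistency the prediction models of~\cite{EdLMS22,EdLMS23} allow at robustness $1.573$.

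\begin{thebibliography}{99}

\bibitem{Bampis}
E.~Bampis, C.~D\"urr, T.~Erlebach, M.~S. de~Lima, N.~Megow, and J.~Schl\"oter.
Orienting (hyper)graphs under explorable stochastic uncertainty.
In \emph{ESA}, 2021.

\bibitem{Bruce}
R.~Bruce, M.~Hoffmann, D.~Krizanc, and R.~Raman.
Efficient update strategies for geometric computing with uncertainty.
\emph{Theory of Computing Systems}, 38(4):411--423, 2005.

\bibitem{DM}
A.~L. Dulmage and N.~S. Mendelsohn.
Coverings of bipartite graphs.
\emph{Canadian Journal of Mathematics}, 10:517--534, 1958.

\bibitem{EdLMS22}
T.~Erlebach, M.~S. de~Lima, N.~Megow, and J.~Schl\"oter.
Learning-augmented query policies for minimum spanning tree with uncertainty.
In \emph{ESA}, 2022.

\bibitem{EdLMS23}
T.~Erlebach, M.~S. de~Lima, N.~Megow, and J.~Schl\"oter.
Sorting and hypergraph orientation under uncertainty with predictions.
In \emph{IJCAI}, 2023.

\bibitem{EH}
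T.~Erlebach and M.~Hoffmann.
Query-competitive algorithms for computing with uncertainty.
\emph{Bulletin of the EATCS}, 116, 2015.

\bibitem{EHK}
T.~Erlebach, M.~Hoffmann, and F.~Kammer.
Query-competitive algorithms for cheapest set problems under uncertainty.
\emph{Theoretical Computer Science}, 613:51--64, 2016.

\bibitem{EHKMR}
T.~Erlebach, M.~Hoffmann, D.~Krizanc, M.~Mihal\'ak, and R.~Raman.
Computing minimum spanning trees with uncertainty.
In \emph{STACS}, pages 277--288, 2008.

\bibitem{GN}
S.~Ghasemi Nezhad.
Randomized MST certification beyond cacti.
arXiv:2611.29623, 2026.

\bibitem{HL}
M.~M. Halld\'orsson and M.~S. de~Lima.
Query-competitive sorting with uncertainty.
\emph{Theoretical Computer Science}, 867:50--67, 2021.

\bibitem{Kahan}
S.~Kahan.
A model for data in motion.
In \emph{STOC}, 1991.

\bibitem{KMMO}
A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki.
Competitive randomized algorithms for nonuniform problems.
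\emph{Algorithmica}, 11(6):542--571, 1994.

\bibitem{KVV}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, 1990.

\bibitem{MC}
C.~Mathwieser and E.~\c{C}ela.
Special cases of the minimum spanning tree problem under explorable edge and vertex uncertainty.
arXiv:2211.15611, 2022.

\bibitem{MMS}
N.~Megow, J.~Mei{\ss}ner, and M.~Skutella.
Randomization helps computing a minimum spanning tree under uncertainty.
\emph{SIAM Journal on Computing}, 46(4):1217--1240, 2017. Preliminary version in \emph{ESA}, 2015.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{WW}
Y.~Wang and S.~C.-w. Wong.
Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm.
In \emph{ICALP}, 2015.

\end{thebibliography}

\end{document}
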